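# List-coloring embedded graphs of girth five: a short proof from Thomassen's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Kawarabayashi showed that colorability from lists of size three is decidable in linear time for graphs of girth at least five on a fixed surface. It remains decidable in polynomial time when a subgraph with boundedly many components is precolored. We give a short proof. The algorithm discards all vertices far from a few shortest paths and runs the standard dynamic program for bounded treewidth. The only coloring theorem we assume is Thomassen's theorem on plane graphs of girth five.

## 1. Introduction

Graphs are finite and simple, and surfaces have no boundary. An *$L$-coloring* is a proper coloring in which each vertex $v$ gets a color from its list $L(v)$. We prove the main theorem of [5], in both of its forms.

**Theorem 1 (Dvořák and Kawarabayashi).** *There is an absolute constant $K$ such that the following holds for all fixed $g,s\ge0$. Suppose we are given an $n$-vertex graph $G$ of girth at least five embedded in a surface of Euler genus at most $g$, a set $S\subseteq V(G)$, and lists with $|L(v)|=1$ on $S$ and $|L(v)|=3$ elsewhere. Suppose we are also given either*

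*(a) at most $s$ faces such that every vertex of $S$ is incident with one of them, or*

*(b) a subgraph with vertex set $S$ and at most $s$ components.*

*Then we can decide whether $G$ is $L$-colorable in time $O\big((|S|+1)^{K(g+s)}n\big)$.*

### Previous proofs

The proof in [5] assumes a linear bound on the size of critical graphs in a disk. That bound is proved in [4] through a long strengthening of Thomassen's theorem. Given the bound, [5] first treats graphs without short non-contractible cycles. It then treats cylinders, by an induction on cycle length with nested minimum cuts. General surfaces need a further induction on $g$ and $s$, and a dynamic data structure for finding short non-contractible cycles.

A second route uses Postle's linear bound for cylinders [13] and the theory of hyperbolic families of Postle and Thomas [15]. Together these show that minimal obstructions have $O(g+|S|)$ vertices. They also underlie Postle's linear-time algorithm for finding a coloring when $S=\emptyset$ [14]. This route gives more information, but it needs the structure theory of [15] and a difficult coloring theorem for two boundary faces (see [3]).

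### What is new

1. **A single reduction to small treewidth (Sections 2–4).** Every minimal obstruction lies near $S$ and $O(g+s)$ shortest paths, and this whole neighborhood has small treewidth. We never look for short non-contractible cycles. There is no cylinder case, no induction on the surface and no special data structure. These sections replace the argument of [5].

2. **A short proof of the planar input (Section 5).** We derive the inequality we need directly from the basic form of Thomassen's theorem. This section replaces the appeal to [4] or [13].

The form of the potential in Section 5, and the plan of coloring short paths before applying Thomassen's theorem, are Postle's [13]. Our contribution there is to reduce the one-face case to three counting rules and four short steps. Postle [12] also observed that a linear isoperimetric inequality forces logarithmic distances, which we use in Section 4. Shortest-path cut graphs are used to find irrelevant vertices in [9], and the treewidth of graphs covered by few shortest paths is bounded in [2].

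### Tools

We use the following five results.

**(T1) Thomassen's theorem [16].** Let a plane graph of girth at least five have lists of size two or three. If the vertices with lists of size two lie on the outer face and form an independent set, then the graph is $L$-colorable.

**(T2) Euler's formula.** Let a graph of Euler genus at most $\gamma$ have $v$ vertices and $e$ edges. If its girth is at least five, then $3e\le5(v+\gamma)$. If it is bipartite, then $e\le2(v+\gamma)$.

**(T3) Tree–cotree decomposition [7].** Let $T$ be a spanning tree of a graph cellularly embedded in a connected surface of Euler genus at most $\gamma$. In linear time one can find a set $D$ of at most $\gamma$ edges such that the complement of $T\cup D$ in the surface is an open disk.

**(T4) Radius and treewidth [6, 7].** A graph of Euler genus at most $\gamma$ and radius at most $h$ has treewidth $O((\gamma+1)h)$.

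**(T5) Dynamic programming.** For an $n$-vertex graph of treewidth at most $w$ with lists of size at most three, $L$-colorability can be decided in time $2^{O(w)}n$. One finds a tree decomposition of width $O(w)$ [1, 11] and runs the usual dynamic program [10].

## 2. The algorithm

Put $\gamma=g+2s+1$. If two adjacent vertices of $S$ have the same list, reject. Otherwise, let $\Gamma$ be the simple graph obtained from $G$ by identifying $S$ to a single vertex $r$.

We can embed $\Gamma$ with Euler genus at most $\gamma$ in linear time. In case (a), put a new vertex in each given face and join each vertex of $S$ to one of these. In either case, $S$ is now covered by at most $s$ disjoint trees containing no other vertex of $G$. Contract these trees and identify the resulting vertices, adding one handle for each identification.

A component of $G$ that misses $S$ is treated separately, by precoloring one of its vertices in each of the three possible ways. So assume that $S\ne\emptyset$ and that $\Gamma$ is connected. Its signed rotation system then describes a cellular embedding in a surface $\Sigma$ of Euler genus at most $\gamma$. Set
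$$R=\big\lceil 602\ln(10^7\gamma^2|S|)\big\rceil .$$

> **Algorithm.**
>
> 1. Find a breadth-first search tree $T$ of $\Gamma$ rooted at $r$, and a set $D$ as in (T3). Let $Q$ be the union of $r$, the edges of $D$, and the paths in $T$ from $r$ to the ends of these edges.
> 2. Let $W$ be the set of vertices at distance at most $R$ from $Q$ in $\Gamma$.
> 3. Remove the color of each vertex of $S$ from the lists of its neighbors. Using (T5), accept if and only if $\Gamma[W]-r$ is colorable from the remaining lists.

The *level* of a vertex is its distance from $r$ in $\Gamma$. We need two properties of $Q$.

**(Q1)** Each level contains at most $2\gamma$ vertices of $Q$. The parent in $T$ of each vertex of $Q-r$ belongs to $Q$.

**(Q2)** $\Sigma\setminus Q$ is an open disk. Indeed, $Q$ is obtained from $T\cup D$ by repeatedly deleting vertices of degree one.

The analysis consists of two lemmas.

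**Lemma 2.** *The treewidth of $\Gamma[W]$ is $O(\gamma R)$, with an absolute implied constant.*

**Lemma 3.** *Every minimal non-$L$-colorable induced subgraph of $G$ has all its vertices in $S\cup W$.*

**Proof of Theorem 1.** Step 3 decides whether $G[S\cup(W\setminus\{r\})]$ is $L$-colorable. By Lemma 3, this holds exactly when $G$ is $L$-colorable. Steps 1 and 2 take linear time. By Lemma 2, step 3 takes time
$$2^{O(\gamma R)}n=(2\gamma|S|)^{O(\gamma)}n .$$
If the original set $S$ is nonempty, then $s\ge1$, so $\gamma\le3(g+s)$ and the bound has the required form. The components treated separately have one precolored vertex each, so they take total time $O(n)$. ∎

## 3. The treewidth bound

**Proof of Lemma 2.** Let $h=3(2R+1)$. For $j\ge0$, *slab $j$* is the subgraph of $\Gamma[W]$ induced by the levels $jh,\dots,jh+h-1$. A *crossing* of a slab is a path in it from its first level to its last. We first show that a slab has only $O(\gamma R)$ disjoint crossings.

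Divide the slab into three *bands* of $2R+1$ consecutive levels. An *anchor* is a vertex of $Q$ on the first level of a band. By (Q1), there are at most $6\gamma$ anchors.

Fix a breadth-first search forest rooted at $V(Q)$. From any vertex of $W$ on the middle level of a band, follow this forest to $Q$, which takes at most $R$ steps. Then follow $T$ towards $r$ to the first level of the band, which takes at most $2R$ steps. Call the resulting path a *tether*. It stays in the band and ends at an anchor. Two tethers that meet coincide from then on, so tethers with different anchors are disjoint.

Take a family of disjoint crossings. Discard the at most $6\gamma$ crossings that contain an anchor, and suppose that $m$ remain. For each of them choose three tethers starting on it, one in each band. Say that two crossings *conflict* if one meets a chosen tether of the other. The tethers of a crossing contain at most $9R$ vertices off that crossing, so there are at most $9Rm$ conflicts. By Turán's theorem, there is a conflict-free subfamily of $t\ge m/(18R+1)$ crossings.

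In this subfamily, shorten each tether to the part after its last vertex on its own crossing. The shortened tethers avoid all $t$ crossings. Contract each crossing to a vertex. For each anchor, contract the union of the shortened tethers ending there. We obtain a simple bipartite minor of $\Gamma$ with $t$ vertices of degree at least three on one side and at most $6\gamma$ vertices on the other. By (T2),
$$3t\le2(t+6\gamma+\gamma).$$
Thus $t\le14\gamma$ and $m=O(\gamma R)$, as claimed.

By Menger's theorem, slab $j$ contains a set $Y_j$ of $O(\gamma R)$ vertices meeting all its crossings. Each component of $\Gamma[W]-\bigcup_jY_j$ lies in two consecutive slabs, since otherwise it would contain a crossing. Let $M_j$ be the union of the components whose first slab is $j$.

In $\Gamma$, delete all levels from $(j+2)h$ on and, if $j>0$, contract all levels before $jh$ to one vertex. The result has radius at most $2h$ and contains $M_j$. By (T4), $M_j$ has a tree decomposition of width $O(\gamma R)$. If $M_j$ is empty, use one empty bag.

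Add $Y_{j-1}\cup Y_j\cup Y_{j+1}\cup Y_{j+2}$ to every bag of this decomposition, where $Y_{-1}=\emptyset$. This set contains all neighbors of $M_j$ in $\Gamma[W]$. For each $j$, join one node of the $j$th decomposition to one node of the next. The result is a tree decomposition of $\Gamma[W]$ of width $O(\gamma R)$. ∎

## 4. Obstructions lie near $Q$

We write $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,Z)$ for the number of edges between disjoint sets $A$ and $Z$. Functions on vertices are extended to sets by summation.

A *canvas* $(X,L)$ is a plane graph $X$ of girth at least five with lists of size at most three, such that every vertex with a list of size less than three lies on the outer face. Put $\delta(v)=3-|L(v)|$. A canvas is *critical* if $X$ is not $L$-colorable but all its proper induced subgraphs are.

Every non-colorable canvas contains a critical one as an induced subgraph. A critical canvas is connected and satisfies $\deg(v)\ge|L(v)|$ for all $v$. By (T1), it has a vertex with $\delta(v)>0$. Note also that deleting a connected set that meets the outer face puts all its neighbors on the outer face.

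The *potential* of a set $A$ of vertices in a canvas is
$$p(A)=15e(A)+13\delta(A)-\left(25+\tfrac1{12}\right)|A| .$$

**Proposition 4.** *Every critical canvas $(X,L)$ satisfies $p(V(X))\ge27/2$.*

We prove this in Section 5. The ratio $15:25$ is the one in Euler's formula, and the surplus $1/12$ gives the following expansion property.

Let $H$ be a minimal non-$L$-colorable induced subgraph of $G$, and put $B=S\cup(V(Q)\setminus\{r\})$.

**Lemma 5.** *Let $U\subseteq V(H)\setminus B$, and let $N$ be the set of vertices of $H-U$ with a neighbor in $U$. Then*
$$|U|\le300\,\big(|N|+\gamma|N\cap B|\big).$$

**Proof.** By (Q2), we may identify $\Sigma\setminus Q$ with the plane. Then $H-B$ is a plane graph, and the edges of $\Gamma$ from it to $Q$ run off to infinity. Add to $U$ all vertices of $H-B$ in bounded faces of $H[U]$. This adds no vertex to $N$, so we may assume that

$(\dagger)$ every vertex of $U$ with a neighbor in $H-U$ lies on the outer face of $H[U]$.

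Let $m(U)$ be the number of edges of $H$ with at least one end in $U$. We show by induction on $|U|$ that $(\dagger)$ implies
$$15\,m(U)\ge\left(25+\tfrac1{12}\right)|U|. \tag{1}$$

Suppose $U\ne\emptyset$. Color $H-U$, and remove from each list in $U$ the colors of the colored neighbors. This makes $H[U]$ a non-colorable canvas. Let $A\subseteq U$ induce a critical one. Then
$$m(U)-m(U\setminus A)=e(A)+e(A,V(H)\setminus U)\ge e(A)+\delta(A).$$
By Proposition 4, fifteen times this quantity is at least $(25+\frac1{12})|A|$. The set $A$ is connected and meets the outer face of $H[U]$, so $U\setminus A$ satisfies $(\dagger)$. Induction gives (1).

The edges counted by $m(U)$ form a subgraph of $G$ on $U\cup N$. It has Euler genus at most $\gamma$, and it is planar if $N\cap B=\emptyset$. By (T2),
$$15\,m(U)\le25\big(|U|+|N|+\gamma|N\cap B|\big).$$
Comparing this with (1) proves the lemma. ∎

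**Proof of Lemma 3.** Fix $v\in V(H)\setminus B$. Suppose the ball of radius $j$ around $v$ in $H$ has $a_j$ vertices outside $B$ and $b_j$ vertices in $B$. Its vertices outside $S$ lie on at most $2j+1$ levels. So for $j\ge1$, (Q1) gives
$$b_j\le|S|+2\gamma(2j+1)\le7\gamma|S|j .$$

Applying Lemma 5 to the set counted by $a_j$ gives $a_j\le300(a_{j+1}-a_j+2\gamma b_{j+1})$. With $\lambda=300/301$, this reads
$$a_j\le\lambda\,(a_{j+1}+2\gamma b_{j+1}).$$
The sequence $a_j$ is bounded, so iteration gives
$$1=a_0\le2\gamma\sum_{j\ge1}\lambda^jb_j .$$

Suppose that $b_R=0$. Since $\sqrt\lambda\le1-1/602$, we get
$$1\le14\gamma^2|S|\sum_{j>R}j\lambda^j\le14\gamma^2|S|\,\lambda^{R/2}\sum_{j\ge1}j\lambda^{j/2}\le14\cdot602^2\,\gamma^2|S|\exp(-R/602)<1,$$
a contradiction. Hence $v$ is within distance $R$ of $B$ in $H$. It is therefore within distance $R$ of $Q$ in $\Gamma$, so $v\in W$. ∎

## 5. Proof of Proposition 4

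Let $(X,L)$ be a counterexample with the fewest vertices, and put $V=V(X)$. The *excess* of a vertex is $x(v)=\deg(v)-|L(v)|\ge0$. The *cost* of a set $Z\subseteq V$ is the integer
$$c(Z)=19|Z|-11\big(e(Z)+\delta(Z)\big)-2x(Z).$$
For $v\notin Z$, put $\sigma_Z(v)=\delta(v)+e(\{v\},Z)$. Then:

- $v$ has exactly $3-\sigma_Z(v)+x(v)$ neighbors outside $Z$;
- adding $v$ to $Z$ changes the cost by $19-11\sigma_Z(v)-2x(v)$.

### Three rules

A nonempty set $Z$ is *attached* if every component of $X[Z]$ meets the outer face. Let $\varphi$ be an $L$-coloring of part of an attached set $Z$. Write $L_\varphi(v)$ for $L(v)$ minus the colors of the colored neighbors of $v$. Then $(X-Z,L_\varphi)$ is a canvas. We call $(Z,\varphi)$ a *reduction* if this canvas is not colorable. This always holds when $\varphi$ colors all of $Z$.

The *waste* at a vertex $v\notin Z$ is its number of neighbors in $Z$ minus the number of colors it loses. It is nonnegative. It is positive if some neighbor in $Z$ is uncolored, has a color outside $L(v)$, or has the same color as another such neighbor.

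**(R1)** If $Z\ne V$ is attached and $|Z|\le12$, then $c(Z)\ge0$.

**(R2)** If $(Z,\varphi)$ is a reduction with $|Z|\le6$ and $c(Z)\le13$, then $(X-Z,L_\varphi)$ is critical.

**(R3)** If $(Z,\varphi)$ is a reduction with $|Z|\le12$ and $c(Z)\le12$, then there is no waste.

*Proof.* Put $f(Z)=p(Z)+2e(Z,V\setminus Z)$. Summing degrees gives
$$e(Z,V\setminus Z)=3|Z|-\delta(Z)+x(Z)-2e(Z), \tag{2}$$
and hence $f(Z)=-c(Z)-|Z|/12$. Also $f(V)=p(V)<27/2$.

Given a reduction $(Z,\varphi)$, let $A$ induce a critical canvas in $(X-Z,L_\varphi)$, and let $w$ be the total waste on $A$. The potential of $A$ with respect to $L_\varphi$ is $p(A)+13(e(A,Z)-w)$. By the minimality of $X$, it is at least $27/2$. Therefore
$$f(Z\cup A)-f(Z)\ \ge\ p(A)+13e(A,Z)\ \ge\ 27/2+13w. \tag{3}$$
The set $A$ is connected and has a vertex with $|L_\varphi(v)|<3$. That vertex lies on the outer face of $X$ or has a neighbor in $Z$. So $Z\cup A$ is attached.

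Any attached set $Z\ne V$ can be colored entirely. We can thus apply (3) repeatedly until we reach $V$. This gives $f(Z)\le f(V)-27/2<0$, which implies (R1).

Now apply (3) to an arbitrary reduction. If $Z\cup A\ne V$, then $f(Z\cup A)<0$, so $f(Z)<-27/2$. If $Z\cup A=V$, then $f(Z)<-13w$. The hypotheses of (R2) give $f(Z)\ge-27/2$, which forces $A=V\setminus Z$. Those of (R3) give $f(Z)\ge-13$, which also forces $w=0$. ∎

### Step 1. Clusters

If $\delta(v)\ge2$, then $c(\{v\})<0$, so $V=\{v\}$ by (R1). But then $L(v)=\emptyset$ and $p(V)=14-\frac1{12}>27/2$. So every list has size two or three. Call a vertex *poor* or *rich* accordingly. All degrees are at least two, so $|V|\ge5$.

A connected set of four poor vertices would have cost at most $76-77<0$, contrary to (R1). So each nontrivial component $P$ of the subgraph induced by the poor vertices is a path on two vertices (a *pair*) or on three vertices (a *triple*).

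Assign a *cluster* $C$ to each such $P$. If $P$ is a triple lying on a 5-cycle, let $C$ be the vertex set of one such cycle, and call $C$ a *pentagon*. Its other two vertices are rich. In all other cases let $C=P$. The costs are as follows.

| Set $Z$ | pair | triple | pentagon |
|---|---|---|---|
| $c(Z)$ | $5-2x(Z)$ | $2-2x(Z)$ | $7-2x(Z)$ |

By the girth condition, a vertex outside a cluster has at most one neighbor in it.

Any one vertex $z$ of a cluster can receive any color of $L(z)$ in a coloring of that cluster. To see this, color greedily outwards from $z$, leaving a rich vertex other than $z$ for last in a pentagon. By (R3), it follows that
$$L(z)\subseteq L(v)\quad\text{whenever } z\in C \text{ is adjacent to } v\notin C. \tag{4}$$

In particular, *every outside neighbor of a cluster is rich*. Indeed, if $v$ in (4) were poor, then $z$ would be poor too, and both would lie in $P$.

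Consequently, distinct clusters are disjoint. They share no poor vertex. A shared rich vertex would be adjacent to a poor vertex of the second cluster, which would be a poor outside neighbor of the first.

### Step 2. Every cluster has cost at most 3

**Claim.** *Let $Y$ be empty or a triple with $c(Y)\le0$. Let $u'uvv'$ be a path in $X-Y$ with*
$$\sigma_Y(u')=0,\qquad \sigma_Y(u)=\sigma_Y(v)=1,\qquad x(u)=x(v)=0 .$$
*Then $x(u')=0$ and $x(v')>0$. Moreover, $\sigma_Y(v')\neq0$.*

*Proof.* Color $Y$. Then color the rich vertex $u'$ so that $u$ still has two available colors. Call this coloring $\varphi$, and put $Z=Y\cup\{u',u,v\}$. This set is attached, because $\sigma_Y(u)=1$.

Outside $Y$, the vertices $u$ and $v$ have no neighbors other than those on the path. Any $L_\varphi$-coloring of $X-Z$ would therefore extend greedily to $v$ and then to $u$. So $(Z,\varphi)$ is a reduction. Adding $u,v,u'$ to $Y$ in this order shows that
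$$c(Z)\le8-3+\big(8-2x(u')\big)=13-2x(u').$$

There is waste at $v'$, since $v$ is uncolored. Hence $x(u')=0$ by (R3). By (R2), the canvas $(X-Z,L_\varphi)$ is critical, so $v'$ has nonnegative excess in it. As $v'$ has lost more neighbors than colors, $x(v')>0$.

Finally, if $\sigma_Y(v')=0$, the same argument applied to the reversed path gives $x(v')=0$, a contradiction. ∎

We apply the claim three times.

- Suppose a pair $uv$ has excess zero. The other neighbors $u',v'$ of $u,v$ are rich. This contradicts the claim with $Y=\emptyset$. So pairs have cost at most 3.

- Suppose a triple $uvv'$ has excess zero. The other neighbor $u'$ of $u$ is rich. The claim with $Y=\emptyset$ gives $x(v')>0$, a contradiction. So triples have positive excess and cost at most 0.

- Suppose a pentagon consists of a triple $Y$ and two rich vertices $u,v$ of excess zero. Their outside neighbors $u',v'$ are rich and have no neighbor in $Y$. This again contradicts the claim. So pentagons have excess at least 2 and cost at most 3.

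### Step 3. Clusters are far apart

Suppose that an edge joins distinct clusters $C$ and $C'$. Then
$$c(C\cup C')\le6-11e(C,C')<0,$$
so $C\cup C'=V$ by (R1). By (2), exactly $2+x(C)$ edges leave a cluster $C$ of any of the three types. Hence $c(V)\le6-22=-16$, and $p(V)\ge16-\frac{10}{12}>27/2$, a contradiction. So clusters are pairwise nonadjacent and can be colored independently.

Suppose next that a vertex $v$ has neighbors $z\in C$ and $z'\in C'$ in distinct clusters. By (4), $L(z)$ and $L(z')$ are subsets of $L(v)$ of size at least two, so they share a color. Color $C\cup C'$ using this color on both $z$ and $z'$. This causes waste at $v$, contrary to (R3).

Let $U$ be the union of all clusters. Each vertex outside $U$ has at most one neighbor in $U$, and has none if it is poor. Thus $\sigma_U(v)\le1$ for all $v\notin U$.

### Step 4. Applying Thomassen's theorem

Color $U$. What remains is a non-colorable canvas on $X-U$ with lists of size at least two. By (T1), it has an edge $uv$ with $\sigma_U(u)=\sigma_U(v)=1$. These vertices are not both poor, since they lie in no cluster.

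Let $Y$ be the union of the one or two clusters adjacent to $u$ or $v$. Then $|Y|\le10$ and $c(Y)\le6$. By (R3), every coloring $\varphi$ of $Y$ satisfies $|L_\varphi(u)|=|L_\varphi(v)|=2$.

*We can choose $\varphi$ so that $L_\varphi(u)\ne L_\varphi(v)$.* It suffices to find two colorings of $Y$ that change one of these lists but not the other. Say $u$ has a neighbor $z$ in a cluster $C$. If $v$ has no neighbor in $C$, recolor $C$ so as to change the color of $z$.

Otherwise, $v$ has a neighbor $z'\in C$. By the girth condition, $z$ and $z'$ are distinct and nonadjacent. Suppose both are poor. Then they are the ends of a triple $P$, which lies on a 5-cycle through $uv$. So $C$ is a pentagon, and $z,z'$ both have degree at least three. This gives $c(P)\le-2$, contrary to (R1).

Hence $C$ is a pentagon and, by symmetry, we may assume that $z$ is rich and $z'$ is poor. Fix a coloring of the triple in $C$. At least two colors remain for $z$, and each choice extends to the other rich vertex. This gives the two colorings we need.

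So fix $\varphi$ such that $L_\varphi(u)$ and $L_\varphi(v)$ are distinct sets of size two. There are two cases.

- If $x(u)\ge1$, color $u$ from $L_\varphi(u)\setminus L_\varphi(v)$. This gives a reduction on $Y\cup\{u\}$ of cost at most $6+8-2=12$, with waste at $v$.

- If $x(u)=0$, color $v$ from $L_\varphi(v)\setminus L_\varphi(u)$, leave $u$ uncolored, and put $Z=Y\cup\{u,v\}$. The vertex $u$ has two available colors and exactly one neighbor outside $Z$, so it can always be colored last. This gives a reduction of cost at most $6+8-3=11$, with waste at that neighbor.

Both cases contradict (R3). This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 6. Two consequences

The two companion results of [5] for girth five also follow.

**Finding a coloring.** Start from a colorable instance prepared as in Section 2. Choose a vertex outside $S$ with a neighbor in $S$, test its three colors, and precolor it with one that extends. This contracts an edge of $\Gamma$, so the same $\gamma$ remains valid. Repeating the step finds an $L$-coloring in time $O\big(n^{K(g+\max(s,1))+2}\big)$.

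**Deciding 3-choosability.** Let $G$ be connected, and let $S$ consist of one arbitrary vertex, so that $\Gamma=G$. The set $W$ does not depend on the lists. By Lemma 3, $G$ is 3-choosable if and only if $G[W]$ is. By Lemma 2, the treewidth of $G[W]$ is bounded in terms of $g$. Choosability of graphs of bounded treewidth is decidable in linear time [8]. So 3-choosability of graphs of girth at least five on a fixed surface is decidable in linear time.
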